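\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\CZ}{Calder\'on--Zygmund }
\newcommand{\CaC}{Carnot--Carath\'eodory }
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}

\title[A short proof of the Calder\'on--Zygmund property]{A short proof of the Calder\'on--Zygmund property for flow measures on some Lie groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calder\'on--Zygmund property; exponential growth groups; flow measures; dyadic partitions}

\begin{document}

\begin{abstract}
De Mari, Levi, Monti and Vallarino proved that the extension $G=N\rtimes\R_+$ of a stratified group $N$, endowed with a flow measure and the corresponding flow metric, has the \CZ property with respect to a dyadic family of admissible cylinders. We give a short proof of their theorem. The recursive construction of the family is replaced by a single formula, in which each generation is the product of a generation of Christ cubes with a partition of the line into ordinary dyadic intervals.
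\end{abstract}

\maketitle

\section{Introduction}

On a space of homogeneous type, the \CZ decomposition of an integrable function is a consequence of the doubling condition~\cite{CW}. This condition fails on groups of exponential growth. Hebisch and Steger~\cite{HS} showed that singular integrals can nevertheless be handled on every space with the following property.

\begin{defn}\label{def CZP}
Let $(X,d,\mu)$ be a metric measure space of infinite measure. Suppose that there is a constant $C_0\geq1$ such that to each $f\in L^1(\mu)$ and $\alpha>0$ one can assign a countable decomposition $f=g+\sum_jb_j$, sets $E_j$, points $x_j$ and radii $r_j>0$ satisfying
\begin{itemize}
\item[(a)] $|g|\leq C_0\alpha$ almost everywhere;
\item[(b)] $b_j$ vanishes outside $E_j$;
\item[(c)] $\int b_j\de\mu=0$ and $\sum_j\|b_j\|_1\leq C_0\|f\|_1$;
\item[(d)] $E_j\subset B(x_j,C_0r_j)$;
\item[(e)] $\sum_j\mu(\{x: d(x,E_j)<r_j\})\leq C_0\|f\|_1/\alpha$.
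\end{itemize}
Then $(X,d,\mu)$ is said to have the \emph{\CZ property} (CZP) with respect to the family of all the sets $E_j$ which occur as $f$ and $\alpha$ vary.
\end{defn}

Let $G=N\rtimes A$, where $A=\R_+$ acts by dilations on a stratified group $N$. The CZP for the right Haar measure and the \CaC metric of $G$ is due to Hebisch and Steger~\cite{HS} when $N$ is Abelian, and to Martini, Ottazzi and Vallarino~\cite{MOV} in general; see also~\cite{H} for amenable groups. De Mari, Levi, Monti and Vallarino~\cite{DLMV} extended it as follows. To each vector field $Z$ in a class $\mathcal Z$ they attach a metric $d_Z$, a class $\mathcal F_Z$ of flow measures and a notion of admissible cylinder. They show that there is a dyadic family $\mathcal D^Z$ of admissible cylinders \cite[Theorem~3.9]{DLMV}, and that the CZP holds with respect to it \cite[Theorem~1.2]{DLMV}. The definitions are recalled in Sections~\ref{sec: prelim} and~\ref{sec: dyadic}. The purpose of this note is to give a short proof of their result, in the following form.

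\begin{thm}\label{main}
Let $Z\in\mathcal Z$ and $\mu\in\mathcal F_Z$. Then there exists a dyadic family $\mathcal D^Z$ of admissible cylinders, and $(G,d_Z,\mu)$ has the CZP with respect to every such family.
\end{thm}

The word ``every'' makes the statement cover the particular family built in~\cite{DLMV} as well as the simpler one built here. No result of~\cite{DLMV} is used in the proof. Besides standard measure theory, we need Christ's cubes on the doubling space $N$ and the formula for the distance on $G$, both of which are quoted in~\cite{DLMV} too.

The laborious part of the known proof is the construction of $\mathcal D^Z$, which follows Liu, Vallarino and Yang~\cite{LVY}. A splitting lemma, of a kind going back to~\cite{HS}, shows case by case that an admissible cylinder can be cut either along its base or along its height. Three kinds of parents are then defined and alternated, so as to obtain a sequence which exhausts $G$. Finally, the generations are assembled from translates, complements and iterated children of the terms of this sequence. Subdivision and exhaustion also underlie the recent work of Bernardelli and Liu~\cite{BL} on Damek--Ricci spaces, where the admissible sets are products of cubes and dyadic intervals.

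We avoid this recursion by prescribing the scale of the base and solving for the height. In suitable coordinates a cylinder is a product $Q\times I$ of a Christ cube of size $\delta^k$ and an interval, and admissibility reads $w(I)\leq\delta^k\leq W(I)$ for two explicit functions $w$ and $W$. We take
\[
\mathcal D^Z_k=\{\text{Christ cubes of size }\delta^k\}\times\{\text{maximal dyadic intervals with }w(I)\leq\delta^k\}.
\]
These partitions are automatically nested and cover the whole group. Their admissibility and regularity both follow from computing how $w$ changes from a dyadic interval to its parent.

This construction is the contribution of the note. Selecting maximal dyadic intervals is of course the classical device of Whitney (see \cite[Chapter~VI]{S}), and the admissibility condition comes from \cite{GS,HS,MOV,DLMV}. The remaining steps, a geometric estimate and the usual stopping time, are shortened versions of those in~\cite{DLMV}.

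In Section~\ref{sec: prelim} we describe the setting and pass to coordinates in which $Z$ disappears. In Section~\ref{sec: dyadic} we construct the dyadic family, and in Section~\ref{sec: CZP} we complete the proof of Theorem~\ref{main}.

We write $u\lesssim v$ when $u\leq Cv$ with $C$ independent of the sets, scales and functions under consideration. Results of~\cite{DLMV} are numbered as in the arXiv version.

\section{Preliminaries and flow coordinates}\label{sec: prelim}

Let $N$ be a stratified group with dilations $(D_a)_{a>0}$ and Haar measure $\mathrm dn$. Let $d_N$ be the \CaC distance defined by a basis $\{\breve X_i\}$ of the first layer of its Lie algebra $\mathfrak n$, and denote its balls by $B_N$. The group $G=N\rtimes A$ has product $(n,a)(n',a')=(nD_a(n'),aa')$ and right Haar measure $\mathrm d\rho=a^{-1}\de n\de a$. The left-invariant vector fields $X_0=a\partial_a$ and $X_i=a\breve X_i$ define a \CaC distance $d_G$, which by \cite[Proposition~2.7]{MOV} is given by
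\begin{equation}\label{dG}
\cosh d_G\bigl((n,e^t),(m,e^s)\bigr)=\cosh(t-s)+\frac{d_N(n,m)^2}{2e^{t+s}}.
\end{equation}
For $N=\R$ this is the usual formula for the hyperbolic plane.

Put $\mathcal Z=X_0+\mathfrak n$ and fix $Z\in\mathcal Z$. Since the projection of $G$ onto $A$ is a homomorphism, $\exp(tZ)=(n_Z(t),e^t)$ for a smooth curve $n_Z$ in $N$. The \emph{flow metric} is
\[
d_Z\bigl((n,e^t),(m,e^s)\bigr)=d_G\bigl((n\,n_Z(t)^{-1},e^t),(m\,n_Z(s)^{-1},e^s)\bigr),
\]
and its balls are denoted by $B_Z$.

\begin{defn}
The class $\mathcal F_Z$ consists of the measures $\mathrm d\mu=\varphi\de\rho$ such that $\varphi(x\exp(tZ))=\varphi(x)$ for all $x\in G$ and $t\in\R$, and such that $\mathrm d\mu_N(n)=\varphi(n,1)\de n$ is doubling:
\[
0<\mu_N(B_N(n,2r))\lesssim\mu_N(B_N(n,r))<\infty,\qquad n\in N,\ r>0.
\]
\end{defn}

Fix $\mu\in\mathcal F_Z$. From now on we identify $N\times\R$ with $G$ by the homeomorphism
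\[
(n,t)\mapsto[n,t]:=(n,1)\exp(tZ)=(n\,n_Z(t),e^t).
\]
The right invariance of $\mathrm dn$ gives $\mathrm d\rho=\mathrm dn\de t$ in these coordinates, and $\varphi([n,t])=\varphi(n,1)$. Using also \eqref{dG} and $\cosh u=1+2\sinh^2(u/2)$, we obtain
\begin{equation}\label{model}
\mathrm d\mu=\mathrm d\mu_N(n)\de t,\qquad
\sinh^2\frac{d_Z([n,t],[m,s])}2=\sinh^2\frac{t-s}2+\frac{d_N(n,m)^2}{4e^{t+s}}.
\end{equation}
In particular $d_Z$ induces the usual topology, and $\mu$ is an infinite Radon measure which is positive on every ball. Only \eqref{model} will be used below. Spaces of this form are called hyperbolic-type spaces in~\cite{MSV}, where the connection with flow measures is noted for $Z=X_0$.

\section{Admissible cylinders and product partitions}\label{sec: dyadic}

\subsection{Admissible cylinders}
The bases of the cylinders are provided by Christ's theorem, applied to $(N,d_N,\mu_N)$.

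\begin{thm}[{\cite[Theorem~11]{C}}]\label{christ}
There are constants $\delta\in(0,1)$ and $c_1,C_1>0$, and countable families $\mathcal Q_k$, $k\in\zz$, each made of pairwise disjoint open sets covering $N$ up to a $\mu_N$-null set, with the following properties. Each $Q\in\mathcal Q_k$ lies in a unique $\widehat Q\in\mathcal Q_{k-1}$, and contains a point $n_Q$ such that
\[
B_N(n_Q,c_1\delta^k)\subset Q\subset B_N(n_Q,C_1\delta^k).
\]
\end{thm}

By doubling, for each fixed $K>0$,
\begin{equation}\label{doubling}
\mu_N(B_N(n_Q,K\delta^k))\lesssim\mu_N(Q),\qquad Q\in\mathcal Q_k.
\end{equation}
The choice $K=2C_1/\delta$ gives $\mu_N(\widehat Q)\lesssim\mu_N(Q)$.

\begin{defn}\label{def adm}
Fix $\gamma\geq5$ and $\lambda\geq e^3$. For an interval $I=(c-h,c+h)$ set
\[
w(I)=\begin{cases}he^{c+2},&h\leq1,\\ e^{c+2h},&h>1,\end{cases}
\qquad
W(I)=\begin{cases}\lambda he^{c+2},&h\leq1,\\ \lambda e^{c+\gamma h},&h>1.\end{cases}
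\]
A set $Q\times I\subset G$ is an \emph{admissible cylinder} if, for some $k\in\zz$, we have $Q\in\mathcal Q_k$ and $w(I)\leq\delta^k\leq W(I)$.
\end{defn}

With $a=e^c$ and $r=e^h$, the set $Q\times I$ is the cylinder $P_{r,Q}(a)$ of~\cite{DLMV}. The cases $h\leq1$ and $h>1$ are exactly the small and the large admissible cylinders of \cite[Definition~3.4]{DLMV}, where the stronger condition $\lambda>e^3/\delta$ is imposed.

\begin{defn}\label{def dyadic}
A \emph{dyadic family} is a family $\mathcal D^Z=\bigcup_{k\in\zz}\mathcal D^Z_k$ of admissible cylinders such that
\begin{itemize}
\item[(i)] the members of each $\mathcal D^Z_k$ are pairwise disjoint and cover $G$ up to a $\mu$-null set;
\item[(ii)] each $P\in\mathcal D^Z_k$ lies in some $p(P)\in\mathcal D^Z_{k-1}$, which is then unique;
\item[(iii)] for almost every $x$, the cylinders $P^x_k\in\mathcal D^Z_k$ containing $x$ satisfy $\mu(P^x_k)\to\infty$ as $k\to-\infty$ and $\mu(P^x_k)\to0$ as $k\to+\infty$;
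\item[(iv)] $\mu(p(P))\leq C_2\mu(P)$, with $C_2$ independent of $k$ and of $P\in\mathcal D^Z_k$.
\end{itemize}
\end{defn}

By (i) and (iv), a cylinder has at most $C_2$ children. So these are the properties required of $\mathcal D^Z$ in \cite[Theorem~3.9]{DLMV}. There one letter denotes both $C_1$ and $C_2$, which is harmless since either may be increased.

\subsection{Product partitions}
A \emph{dyadic interval} is an interval $(2^ji,2^j(i+1))$ with $i,j\in\zz$. If $I$ is dyadic, $\widehat I$ denotes the dyadic interval of twice the length which contains it.

\begin{lem}\label{key}
Let $q=2/\sqrt e>1$. For every dyadic interval $I$,
\[
q\,w(I)\leq w(\widehat I)\leq W(I).
\]
\end{lem}

\begin{proof}
Let $I=(c-h,c+h)$. Then $h$ is a power of $2$, and $\widehat I$ has centre $c\pm h$ and half-length $2h$. Since the two formulas for $w$ agree at $h=1$,
\[
\frac{w(\widehat I)}{w(I)}=\begin{cases}2e^{\pm h},&h\leq1/2,\\ e^{2h\pm h},&h\geq1.\end{cases}
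\]
This ratio is always at least $q$. It is at most $e^3\leq\lambda$ if $h\leq1$, and at most $e^{3h}\leq\lambda e^{(\gamma-2)h}$ if $h>1$. In both cases the last quantity is $W(I)/w(I)$.
\end{proof}

\begin{thm}\label{thm dyadic}
For $k\in\zz$ let
\[
\mathcal I_k=\{I\text{ dyadic}: w(I)\leq\delta^k<w(\widehat I)\},\qquad
\mathcal D^Z_k=\{Q\times I: Q\in\mathcal Q_k,\ I\in\mathcal I_k\}.
\]
Then $\mathcal D^Z=\bigcup_k\mathcal D^Z_k$ is a dyadic family.
\end{thm}

\begin{proof}
The cylinders are admissible by the second inequality of Lemma~\ref{key}.

Let $t\in\R$ not be a dyadic rational. The dyadic intervals containing $t$ form a doubly infinite chain, along which $w$ increases strictly from $0$ to $\infty$ by the first inequality. Hence exactly one of them, $I_k(t)$, belongs to $\mathcal I_k$. Moreover $I_k(t)\subset I_{k-1}(t)$, and $|I_k(t)|$ tends to $\infty$ as $k\to-\infty$ and to $0$ as $k\to+\infty$. Thus the $\mathcal I_k$ are nested partitions of $\R$ up to countable sets, and (i) and (ii) follow from Theorem~\ref{christ}. So does (iii): for almost every $x=[n,t]$ we have $\mu(P^x_k)=\mu_N(Q_k)|I_k(t)|$, where $n\in Q_k\in\mathcal Q_k$, and $\mu_N(Q_k)$ is positive, finite and nonincreasing in $k$.

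To prove (iv), let $P=Q\times I\in\mathcal D^Z_k$ and $p(P)=\widehat Q\times J$, with $|J|=2^\ell|I|$. If $\ell\geq1$, Lemma~\ref{key} gives
\[
q^{\ell-1}\delta^k<q^{\ell-1}w(\widehat I)\leq w(J)\leq\delta^{k-1}.
\]
Therefore $\ell\leq1+\log_q(1/\delta)$ in any case, and $\mu(p(P))=2^\ell\mu_N(\widehat Q)|I|\lesssim\mu(P)$.
\end{proof}

\section{The CZP for the flow distance}\label{sec: CZP}

The next lemma corresponds to \cite[Lemmas~5.1 and~5.2]{DLMV}. Hyperbolic sines allow us to treat small and large cylinders together; estimates of this kind also appear in \cite[Section~3]{MP}.

\begin{lem}\label{geom}
There is a constant $C_3$ such that, for every admissible cylinder $P=Q\times(c-h,c+h)$,
\[
P\subset B_Z([n_Q,c],C_3h)\qquad\text{and}\qquad\mu(P^*)\leq C_3\mu(P),
\]
where $P^*=\{x\in G: d_Z(x,P)<h\}$.
\end{lem}

\begin{proof}
Let $k$ be as in Definition~\ref{def adm}. Since $1-e^{-h}\leq\min\{1,h\}$, admissibility implies, for every value of $h$,
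\begin{equation}\label{adm}
e^{c+2h}(1-e^{-h})\leq\delta^k\leq\lambda he^{c+2+\gamma h}.
\end{equation}

Let $x\in P$ and $M=C_1\lambda e^2+\gamma+1$. By \eqref{model}, \eqref{adm} and the inequalities $\sinh u\leq ue^u\leq\sinh2u$, valid for $u\geq0$,
\[
\sinh\frac{d_Z(x,[n_Q,c])}2\leq\sinh\frac h2+\frac{C_1\delta^k}{2e^{c-h/2}}<Mhe^{Mh}\leq\sinh(2Mh).
\]
Hence $d_Z(x,[n_Q,c])<4Mh$.

Now let $[n,t]\in P^*$, and choose $[m,s]\in P$ at distance less than $h$ from it. By \eqref{model} we have $|t-s|<h$, so that $|t-c|<2h$ and $t+s<2c+3h$. By \eqref{model} again and \eqref{adm},
\[
d_N(n,m)<2e^{(t+s)/2}\sinh\frac h2<e^{c+2h}(1-e^{-h})\leq\delta^k.
\]
Thus $P^*\subset B_N(n_Q,(C_1+1)\delta^k)\times(c-2h,c+2h)$, and \eqref{doubling} gives $\mu(P^*)\lesssim\mu(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A dyadic family exists by Theorem~\ref{thm dyadic}. Let $\mathcal D^Z$ be any dyadic family, and discard the null set of points $x$ at which some $P^x_k$ is undefined or (iii) fails. Write $\av fP$ for the $\mu$-average of $f$ on $P$.

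Let $f\in L^1(\mu)$ and $\alpha>0$. If $\av{|f|}{P^x_k}>\alpha$ for some $k$, then by (iii) there is a least such $k$, and we select the corresponding cylinder $P^x_k$. By (i), (ii) and minimality, the distinct selected cylinders $P_j$ are pairwise disjoint, hence countably many, and the average of $|f|$ on the parent of each of them is at most $\alpha$. Using (iv), we get
\begin{equation}\label{stop}
\sum_j\mu(P_j)\leq\frac{\|f\|_1}\alpha,\qquad\av{|f|}{P_j}\leq C_2\alpha.
\end{equation}

We claim that $|f|\leq\alpha$ almost everywhere outside $\bigcup_jP_j$. Let $h_k$ be the half-length of the interval of $P^x_k$. Since $B_Z(x,h_k)\subset(P^x_k)^*$, Lemma~\ref{geom} and (iii) give $\mu(B_Z(x,h_k))\to0$ as $k\to+\infty$. Balls have positive measure, so $h_k\to0$, and by Lemma~\ref{geom} the diameter of $P^x_k$ tends to $0$. Thus $\av u{P^x_k}\to u(x)$ for $u\in C_c(G)$. The first inequality in \eqref{stop} says that the maximal operator $u\mapsto\sup_k\av{|u|}{P^x_k}$ is of weak type $(1,1)$, so by density the convergence holds almost everywhere for every $u\in L^1(\mu)$. Taking $u=|f|$ proves the claim.

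Set $b_j=(f-\av f{P_j})\chi_{P_j}$, $g=f-\sum_jb_j$ and $C_0=\max\{2,C_2,C_3\}$. With $E_j=P_j$, properties (b) and (c) of Definition~\ref{def CZP} are clear, and (a) follows from \eqref{stop} and the claim. If $P_j=Q\times(c-h,c+h)$, take $x_j=[n_Q,c]$ and $r_j=h$. Then (d) and (e) follow from Lemma~\ref{geom} and \eqref{stop}.

Finally, every $P\in\mathcal D^Z$ occurs in some decomposition. Indeed, for $f=\chi_P$ and all $\alpha<1$ close enough to $1$, the only selected cylinder is the largest among $P,p(P),p(p(P)),\dots$ of measure $\mu(P)$. It coincides with $P$ up to a null set, so it may be replaced by $P$.
\end{proof}

\begin{oss}
The absolute continuity of $\mu_N$ plays no role after \eqref{model}. Hence Theorem~\ref{main} also holds, with the same proof, for the measure $\mathrm d\nu(n)\de t$ in the coordinates $[n,t]$, where $\nu$ is any doubling Borel measure on $N$, possibly singular.
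\end{oss}

\end{document}
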